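\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal no-vacuum condition with friction]{The optimal no-vacuum condition for 1D compressible viscous fluids with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
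We consider the forced one-dimensional Navier-Stokes equations with viscosity $\rho^\alpha$, pressure $\rho^\gamma$, $\gamma\ge\max\{1,\alpha\}$, and friction $-\varepsilon\rho^\theta u$. We prove that strong solutions are global and free of vacuum, for all smooth positive data and all smooth forces, if and only if $3\alpha+\theta\le2$, or $\theta=1$, or $\theta\ge\min\{\alpha,\frac{\alpha+1}2\}$. For all other exponents, every smooth positive datum can be driven to vacuum, at any prescribed time, by a force which is $C^\infty$ in space and time. In particular, the threshold $\alpha\le\frac23$ for the friction $-\varepsilon u$ is optimal, and the viscous shallow water equations with laminar friction can develop a dry point. Sufficiency relies on a trace estimate for the density gradient, and necessity on the approximate controllability of a reduced equation.
\end{abstract}
\maketitle

\section{Introduction}
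\noindent
This paper concerns the isentropic Navier-Stokes equations with power-law friction and an external force $f$ on the torus $\T=\R/\mathbb Z$,
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)+\partial_xp(\rho)=\partial_x(\mu(\rho)\partial_xu)-\varepsilon\rho^\theta u+\rho f.
\end{cases}
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The initial datum $(\rho_0,u_0)$ has positive density and unit mass, and
\[
\mu(\rho)=c_\mu\rho^\alpha,\qquad p(\rho)=c_p\rho^\gamma,\qquad c_\mu,c_p,\varepsilon>0,\qquad\alpha,\theta\ge0,\qquad\gamma\ge\max\{1,\alpha\}.
\]
The condition $\gamma\ge\alpha$ is the one under which the frictionless problem is known to be globally well posed \cite{BH}. It is automatic if $\alpha\le1$. The choice $(\alpha,\gamma,\theta)=(1,2,0)$ gives the viscous shallow water equations with laminar friction \cite{BD,GP}. A strong solution of \eqref{NS} can break down only if the density approaches zero, and our aim is to find all pairs $(\alpha,\theta)$ for which this can happen.

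\subsection{No vacuum analysis}
Two sufficient conditions for global existence with arbitrary $\varepsilon$ and $f$ were obtained by Pescatore \cite[Theorem 4.1(i),(ii)]{Pes}.

\medskip\noindent
\underline{\textit{BD entropy:}} Friction adds a convex potential to the Bresch-Desjardins entropy \cite{BD}. This potential controls a negative power of $\rho$ when $\alpha+\theta<1$, and vacuum is excluded if
\begin{equation}\label{old1}
\alpha\le\max\Big\{\frac12,\frac{2-\theta}3\Big\}.
\end{equation}

\noindent
\underline{\textit{Effective pressure:}} An adaptation of the maximum principle of Burtea and Haspot \cite{BH} excludes vacuum if
\begin{equation}\label{old2}
\theta=1,\qquad\text{or}\qquad\theta\ge\max\{1,\alpha\},\qquad\text{or}\qquad\gamma>\alpha\ \text{ and }\ \theta\ge\frac{\gamma+1}2.
\end{equation}

\subsection{The optimal condition}
We show that the necessary and sufficient condition is
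\begin{equation}\label{NV}\tag{NV}
3\alpha+\theta\le2,\qquad\text{or}\qquad\theta=1,\qquad\text{or}\qquad\theta\ge\min\Big\{\alpha,\frac{\alpha+1}2\Big\}.
\end{equation}
Under \eqref{NV}, which contains \eqref{old1} and \eqref{old2}, all strong solutions are global (Theorem \ref{thm:global}). If \eqref{NV} fails, then for every smooth positive datum and every $T>0$ there is a force $f\in C^\infty(\T\times[0,\infty))$ for which vacuum forms at time $T$, at exactly one point (Theorem \ref{thm:vacuum}). The proofs use two new arguments.

\medskip\noindent
\underline{\textit{A trace estimate:}} Let $y$ be the mass coordinate and $\phi=\mu(\rho)/\alpha$. Friction produces a term of size $\rho^{\theta-\alpha-1}|u\phi_y|$ in the equation for the effective pressure, and the restrictions in \eqref{old2} come from bounding it pointwise. We bound instead its time integral along each particle path. To do so we compare the solution in $L^1$ with its reflection about that path. The result, Lemma \ref{lem:trace}, is a parabolic version of the classical inequality $|\phi'|^2\le2\phi\sup\phi''$ for nonnegative functions.

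\medskip\noindent
\underline{\textit{Friction as a control:}} The following formal picture guides the construction. A narrow region of low density moves almost rigidly. The surrounding fluid sets its velocity and the stress at its centre, and the balance of viscosity and friction reads
\begin{equation}\label{model}
\phi_t=a(t)+U(t)\int_0^y\phi^{-c}\,dy',\qquad c=\frac{1-\theta}{\alpha}.
\end{equation}
We regard $a$ and $U$ as controls. If $c\ne0$ and $\sigma>\frac12$, their Lie brackets allow us to steer the profile $(r^2+y^2)^{\sigma/2}$ close to the same profile with $r$ halved. The displacement needed for this step tends to zero with $r$ if $\sigma(1+c)>1$. Inertia and the deviation from rigid motion are of lower order if $\sigma(1+\frac1\alpha+c_+)<2$. These requirements are compatible exactly when \eqref{NV} fails. We perform infinitely many such steps in finite time. The neglected terms are restored through a delay operator, up to an error which vanishes to infinite order at the vacuum point and is absorbed in the force.

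\subsection*{State of the art}
Without friction, global strong solutions with large data were obtained by Mellet and Vasseur \cite{MV} for $\alpha<\frac12$ and by Haspot \cite{Has} for $\frac12<\alpha\le1$. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} proved that singularities require vacuum, and treated $\alpha>1$ under a sign condition. Burtea and Haspot \cite{BH} reached all $\gamma\ge\max\{1,\alpha\}$. With friction, the best result known to us is \cite{Pes}, which also covers $\gamma<\alpha$ when $\theta=1$, $f=f(t)$ and $\varepsilon$ is large. Vacuum formation from positive data has recently been proved for three-dimensional radial flows, at the boundary \cite{HL} and at the centre \cite{LW}. We know of no earlier example for \eqref{NS}.

Singularities with a smooth force, obtained as the residual of a construction on infinitely many scales, are known for incompressible fluids; see \cite{CM,ABC,OAI,LR}. We borrow this general strategy, although the mechanism here is different. Lie brackets were used to control fluids by Agrachev and Sarychev \cite{AS}. Our passage from density of the brackets to approximate controllability follows the infinite-dimensional Rashevskii-Chow theory \cite{Led,KM}. Prescribing the solution at one point and integrating outwards is the idea of the flatness method for the heat equation \cite{LMR}.

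\subsection*{Organization of the paper}
Section \ref{sec:apriori} contains the lower bounds for the density. In Section \ref{sec:control} we study the control system \eqref{model}, and in Section \ref{sec:profile} we construct and estimate the collapsing profile. The two main theorems are stated and proved in Section \ref{sec:main}.

\section{A priori estimates}\label{sec:apriori}

\subsection*{Notation and conventions}
In this section $k\ge3$ is an integer and
\begin{equation}\label{data}
\rho_0,u_0\in H^k(\T),\qquad\min_\T\rho_0>0,\qquad\int_\T\rho_0\,dx=1,\qquad f\in L^2_{\rm loc}([0,\infty);H^{k-1}(\T)).
\end{equation}
We use the following facts from \cite{Pes}. Part 1) is the local theory of \cite[Section 4.1]{Pes}, and part 2) is \cite[Proposition 2.4]{Pes}. Part 3) is the continuation argument in the proof of \cite[Theorem 4.1]{Pes}, which puts no restriction on the exponents; compare \cite[Theorem 1.1]{CDNP}.

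\begin{proposition}[\cite{Pes}]\label{prop:known}
Assume \eqref{data}.
\begin{itemize}
\item[1)] System \eqref{NS} has a unique maximal strong solution, with $\rho>0$,
\[
\rho,u\in C([0,T^*);H^k(\T)),\qquad u\in L^2_{\rm loc}([0,T^*);H^{k+1}(\T)).
\]
\item[2)] For every finite $T\le T^*$, the density is bounded on $\T\times[0,T)$. Under \eqref{old1}, so is $1/\rho$.
\item[3)] If $T^*<\infty$, then $1/\rho$ is unbounded on $\T\times[0,T^*)$.
\end{itemize}
\end{proposition}

From now on $\alpha>0$, and we work in mass coordinates. The position $X(y,t)$ of the particle $y$ satisfies
\begin{equation}\label{X}
X(y+1,t)=X(y,t)+1,\qquad X_y=v:=\frac1\rho>0,\qquad X_t=u.
\end{equation}
The subscripts $y,t$ always denote derivatives in these coordinates. We put
\[
\phi=\frac{c_\mu}\alpha\rho^\alpha,\qquad\kappa=c_\mu\rho^{\alpha+1},\qquad b=\varepsilon\rho^{\theta-1},\qquad A=\frac{dp}{d\phi}=\frac{\gamma c_p}{c_\mu}\rho^{\gamma-\alpha},
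\]
and regard $v,p,b,A$ as functions of $\phi$ when convenient. Then $v_t=u_y$, $\phi_t=-\kappa u_y$, and the momentum equation becomes
\begin{equation}\label{Lag}
X_{tt}+bX_t+\phi_{yt}+p_y=f(X,t).
\end{equation}
Conversely, every smooth $X$ with $X_y>0$ and $X(y+1,t)=X(y,t)+1$ defines through \eqref{X} a solution of \eqref{NS}, with the force given by \eqref{Lag}. The effective velocity $V=u+\phi_y$ satisfies
\begin{equation}\label{uV}
u_t-(\kappa u_y)_y=V_t=(A-b)u-AV+f,\qquad v_t+\phi_{yy}=V_y.
\end{equation}
In the rest of this section we fix a finite $T\le T^*$. The constants $C$ depend on $T$, the data, the force and the coefficients. By Proposition \ref{prop:known} and $\gamma\ge\alpha$, we have $\rho\le C$ and $0\le A\le C$. Moreover $\int_\T v\,dy=1$, so $v$ takes the value $1$ at each time.

\subsection{The case $\theta<1$}
As in \cite{Has}, we estimate the moments of $u$ and then the supremum of $V$. To reach $\theta=\alpha$ we keep track of the growth of these moments.

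\begin{proposition}\label{prop:A}
If $0<\alpha\le\theta<1$, then $1/\rho\in L^\infty(\T\times(0,T))$.
\end{proposition}

\begin{proof}
Let $M(t)=\sup_{s\le t}\|v(s)\|_{L^\infty}\ge1$, and let $q\ge2$ be an even integer. The function $p^2/\kappa=C\rho^{2\gamma-\alpha-1}$ is bounded. Testing the momentum equation with $u^{q-1}$ and using Young's inequality, we get
\[
\frac1q\frac d{dt}\|u\|_{L^q}^q+\frac{q-1}2\int_\T\kappa u^{q-2}u_y^2\,dy\le Cq\|u\|_{L^q}^{q-2}+\|f\|_{L^\infty}\|u\|_{L^q}^{q-1},
\]
with $C$ independent of $q$. Hence $\frac d{dt}\|u\|_{L^q}^2\le Cq+2\|f\|_{L^\infty}\|u\|_{L^q}$, and therefore
\begin{equation}\label{moments}
\sup_{t<T}\|u\|_{L^q}\le C\sqrt q,\qquad\int_0^T\!\!\int_\T\kappa\,|(u^{q/2})_y|^2\,dy\,dt\le(C\sqrt q)^q.
\end{equation}
Since $\kappa\ge c_\mu M^{-\alpha-1}$, the embedding $H^1\subset L^\infty$ applied to $u^{q/2}$ gives
\[
\|u\|_{L^q(0,t;L^\infty)}\le C\sqrt q\,M(t)^{(\alpha+1)/q}.
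\]
Choosing $q$ between $2+\log M(t)$ and $4+\log M(t)$, we find
\begin{equation}\label{ulog}
\int_0^t\|u\|_{L^\infty}\,ds\le C\sqrt{1+\log M(t)}.
\end{equation}
Next, $(v^{1-\alpha})_y=-\frac{1-\alpha}{c_\mu}v(V-u)$. By H\"older's inequality for the probability measure $v\,dy$,
\[
\|v\|_{L^\infty}^{1-\alpha}\le1+C\|V\|_{L^\infty}+C\|v\|_{L^\infty}^{1/q}\|u\|_{L^q}.
\]
We use \eqref{moments} with a fixed $q>\frac1{1-\alpha}$ to absorb the last term. As $\theta\ge\alpha$, this yields
\begin{equation}\label{vV}
\varepsilon^{-1}\|b\|_{L^\infty}\le\|v\|_{L^\infty}^{1-\alpha}\le C(1+\|V\|_{L^\infty}).
\end{equation}
The equation for $V$ in \eqref{uV} now gives
\[
1+\|V(t)\|_{L^\infty}\le C+C\int_0^t(1+\|V\|_{L^\infty})\|u\|_{L^\infty}\,ds.
\]
By Gronwall's lemma, \eqref{ulog} and \eqref{vV}, we obtain $\log M(t)\le C+C\sqrt{1+\log M(t)}$. Thus $M$ is bounded.
\end{proof}

\subsection{The case $\theta\ge1$}
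We begin with the trace estimate. It requires only a one-sided bound on $v_t+\phi_{yy}$.

\begin{lemma}\label{lem:trace}
Let $I$ be a compact interval of length $\tau\in(0,1]$. Let $\phi>0$ be a function on $\R\times I$ with $\phi,\phi_t,\phi_y,\phi_{yy}$ continuous, and let $v=v(\phi)=(\alpha\phi/c_\mu)^{-1/\alpha}$. Suppose that
\[
v\le K,\qquad v_t+\phi_{yy}\le K.
\]
Then there is an absolute constant $C$ such that, for all $y_0\in\R$ and $h>0$,
\begin{equation}\label{trace}
\int_I|\phi_y(y_0,t)|\,\one_{\{\phi(y_0,t)\le h\}}\,dt\le C\sqrt{Kh\tau}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $y_0=0$. Let $g$ be smooth, concave and nondecreasing, with $g(s)=s$ for $s\le h$ and $g$ constant on $[2h,\infty)$. Set
\[
\psi=g(\phi),\qquad\omega=\int_\phi^\infty g'(s)|v'(s)|\,ds.
\]
Then $0\le\psi\le2h$, $0\le\omega\le K$, and
\[
\omega_t+\psi_{yy}=g'(\phi)(v_t+\phi_{yy})+g''(\phi)\phi_y^2\le K.
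\]
Thus $F:=K-\omega_t-\psi_{yy}$ is nonnegative. Fix an even function $0\le\zeta_1\in C_c^\infty(\R)$ equal to one near the origin, and let $\zeta(y)=\zeta_1(y/\ell)$ with $\ell>0$. Integration by parts gives
\begin{equation}\label{defect}
\int_I\!\int_\R F\zeta\,dy\,dt\le C\Big(K\ell+\frac{h\tau}\ell\Big).
\end{equation}

For $y\ge0$ put $\tilde\psi(y,t)=\psi(y,t)-\psi(-y,t)$, and define $\tilde\omega,\tilde F$ in the same way. Then $\tilde\omega_t+\tilde\psi_{yy}=-\tilde F$. By construction $\sgn\tilde\omega=-\sgn\tilde\psi$, with $\sgn0=0$. Hence, almost everywhere,
\[
|\tilde\omega|_t-\sgn(\tilde\psi)\tilde\psi_{yy}\le|\tilde F|.
\]
Kato's inequality states that $\sgn(\tilde\psi)\tilde\psi_{yy}\le|\tilde\psi|_{yy}$ as measures on $(0,\infty)$. Since $\tilde\psi(0,t)=0$, the right derivative of $|\tilde\psi|$ at $y=0$ equals $2|\psi_y(0,t)|$. It follows that
\[
\int_0^\infty\sgn(\tilde\psi)\tilde\psi_{yy}\,\zeta\,dy\le-2|\psi_y(0,t)|+\int_0^\infty|\tilde\psi|\,\zeta''\,dy.
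\]
We combine the last two inequalities, integrate over $I$ and use \eqref{defect}. The result is
\[
\int_I|\psi_y(0,t)|\,dt\le C\Big(K\ell+\frac{h\tau}\ell\Big).
\]
Since $\psi_y=\phi_y$ where $\phi\le h$, the choice $\ell=\sqrt{h\tau/K}$ proves \eqref{trace}.
\end{proof}

\begin{proposition}\label{prop:B}
If $\theta=1$ or $\theta\ge\max\{1,\frac{\alpha+1}2\}$, then $1/\rho\in L^\infty(\T\times(0,T))$.
\end{proposition}

\begin{proof}
Both $A$ and $b$ are bounded. By the maximum principle, \eqref{uV} gives
\[
\|u(t)\|_{L^\infty}+\|V(t)\|_{L^\infty}\le C+2\int_0^t\|(A-b)u-AV+f\|_{L^\infty}\,ds,
\]
so $|u|\le C$ by Gronwall's lemma. As in \cite{BH} and \cite[Proposition 3.1]{Pes}, we introduce the effective pressure $Y=V_y+G(v)$, where $dG/dv=b-A$ and $G(1)=0$. Note that $|G|\le Cv$. Differentiating $V_t=-A\phi_y-bu+f$ and using $\phi_{yy}=V_y-v_t$, we find
\[
Y_t+AY=AG-A'(\phi)\phi_y^2-b'(\phi)u\phi_y+v\,\partial_xf.
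\]
Here $A'\ge0$ because $\gamma\ge\alpha$. The assumption on $\theta$ gives $|b'(\phi)|\le C\phi^{-m}$ with $m=\frac12+\frac1{2\alpha}$. Therefore
\begin{equation}\label{Yineq}
Y_t+AY\le C(1+\|\partial_xf\|_{L^\infty})v+C\phi^{-m}|\phi_y|.
\end{equation}

Let $K(t)$ be the maximum of $\max\{Y,v\}$ over $\T\times[0,t]$. Fix $0\le t_0<t<T$ with $\tau=t-t_0\le1$. On $[t_0,t]$ we have
\[
v_t+\phi_{yy}=Y-G\le CK(t),\qquad\phi\ge h_0:=\frac{c_\mu}\alpha K(t)^{-\alpha}.
\]
Writing $\phi^{-m}=m\int_{h_0}^\infty h^{-m-1}\one_{\{\phi\le h\}}\,dh$ and applying Lemma \ref{lem:trace}, we obtain for every $y$
\[
\int_{t_0}^t\phi^{-m}|\phi_y|\,ds\le C\sqrt{K(t)\tau}\int_{h_0}^\infty h^{-1-\frac1{2\alpha}}\,dh\le C\sqrt\tau\,K(t).
\]
Since $A\ge0$ and $\partial_xf\in L^2(0,T;L^\infty)$, inequality \eqref{Yineq} shows that $Y\le K(t_0)+C\sqrt\tau K(t)$ on $[t_0,t]$. At a spatial maximum of $v$ we have $\phi_{yy}\ge0$, hence $v_t\le CK(t)$. So $v$ obeys the same bound, and
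\[
K(t)\le K(t_0)+C\sqrt{t-t_0}\,K(t).
\]
Thus $K$ at most doubles on time intervals of a fixed length. As $K(0)<\infty$, it is bounded on $[0,T)$.
\end{proof}

\section{Controllability of the reduced equation}\label{sec:control}
\noindent
In Sections \ref{sec:control} and \ref{sec:profile} we assume that \eqref{NV} fails, that is,
\begin{equation}\label{bad}
\theta\ne1,\qquad3\alpha+\theta>2,\qquad\theta<\alpha,\qquad2\theta<\alpha+1.
\end{equation}
Then $c=\frac{1-\theta}\alpha$ satisfies $c\neq0$ and $c>-1$. We fix $\sigma$ such that
\begin{equation}\label{sigma}
\max\Big\{\frac12,\frac1{1+c}\Big\}<\sigma<\frac2{1+\frac1\alpha+c_+}=\frac{2\alpha}{\alpha+1+(1-\theta)_+}.
\end{equation}
For $\theta<1$ this interval is nonempty because $3\alpha+\theta>2$ and $\theta<\alpha$. For $\theta>1$ it is nonempty because $\alpha>1$ and $2\theta<\alpha+1$. Since $\alpha+(1-\theta)_+>1$ and $c\le\frac1\alpha$, we also have
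\[
\sigma<2,\qquad\sigma<\alpha,\qquad0<1-c\sigma<\sigma.
\]
Finally, we fix $\beta$ with
\begin{equation}\label{beta}
\max\Big\{\frac12,1-c\sigma\Big\}<\beta<\sigma.
\end{equation}

\subsection{Setting and statement}
Let $\jy=(1+y^2)^{1/2}$. For $g\in W^{2,\infty}_{\rm loc}(\R)$ and $\lambda\in\R$ we write
\[
\|g\|_\lambda=\max_{0\le j\le2}\big\|\jy^{j-\lambda}g^{(j)}\big\|_{L^\infty(\R)}.
\]
Let $\cX$ be the closure of $C_c^\infty(\R)$ for $\|\cdot\|_\beta$. It contains every $g\in C^2$ with $\|g\|_\lambda<\infty$ for some $\lambda<\beta$, in particular the constant $\one$. We set
\[
\Phi_r(y)=(r^2+y^2)^{\sigma/2},\qquad\Phi=\Phi_1,\qquad\cB(B)=\{\psi:\ \psi\ge\Phi/B,\ \|\psi\|_\sigma\le B\}.
\]
Let $\mathcal P$ be the linear span of the functions $z^{-c-j}$, $j=0,1,2,\dots$, and define
\[
W_G(\psi)(y)=\int_0^yG(\psi(y'))\,dy',\qquad W=W_{z^{-c}}.
\]
Consider the Banach algebra of $C^1$ functions $h$ with $|h|+\jy|h'|$ bounded. Real powers are smooth maps on its open subset $\{\inf h>0\}$, and $h\mapsto\int_0^y\Phi^{-c-j}h$ is bounded from this algebra into the $C^2$ functions with norm $\|\cdot\|_{1-c\sigma}$. Taking $h=\psi/\Phi$, we see that for $G\in\mathcal P$ the map $W_G$ takes values in $\cX$ and is smooth with respect to $\|\cdot\|_\sigma$ on $\bigcup_B\cB(B)$. We also get
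\begin{equation}\label{Lip}
\|W(\psi)\|_{1-c\sigma}\le C_B,\qquad\|W(\psi)-W(\tilde\psi)\|_{1-c\sigma}\le C_B\|\psi-\tilde\psi\|_\sigma\qquad\text{for }\psi,\tilde\psi\in\cB(B).
\end{equation}

We fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and put
\[
\Pi g=\chi(y)\big(g(0)+g'(0)y\big),\qquad\Delta[\psi]=\Phi_{1/2}-\Phi-\Pi(\psi-\Phi).
\]
Since $\|\Phi_{1/2}-\Phi\|_{\sigma-2}<\infty$, we have $\Delta[\psi]\in\cX$. Adding $\Delta[\psi]$ to $\psi$ replaces $\Phi$ by $\Phi_{1/2}$ and removes the value and slope of the error $\psi-\Phi$ at the origin.

\begin{proposition}\label{prop:control}
There is $\delta_0\in(0,\frac12)$ with the following property. Let $\cK=\{\psi:\|\psi-\Phi\|_\sigma\le\delta_0\}$. For every $\eta>0$ there are $B\ge1$ and a finite set $\mathcal C\subset C_c^\infty(0,1)^2$ such that, for each $\psi_0\in\cK$, there is $(a,U)\in\mathcal C$ for which the solution of
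\begin{equation}\label{red}
\psi_s=a(s)+U(s)W(\psi),\qquad\psi(0)=\psi_0,
\end{equation}
exists on $[0,1]$, stays in $\cB(B)$ and satisfies
\begin{equation}\label{target}
\|\psi(1)-\psi_0-\Delta[\psi_0]\|_\beta<\eta.
\end{equation}
\end{proposition}

We call $\psi\in\bigcup_B\cB(B)$ a \emph{well} if there is $y_0$ such that $(y-y_0)\psi'(y)>0$ for all $y\ne y_0$. The profiles $\Psi_\lambda=(1-\lambda)\Phi+\lambda\Phi_{1/2}$ satisfy, uniformly in $\lambda\in[0,1]$,
\[
\Psi_\lambda\ge2^{-\sigma}\Phi,\qquad\Psi_\lambda'(y)/y\ge C^{-1}\jy^{\sigma-2},\qquad\Psi_\lambda''\ge C^{-1}\ \text{ near }y=0.
\]
Hence there is $\delta_1>0$ such that every $\psi$ with $\|\psi-\Psi_\lambda\|_\sigma\le2\delta_1$ for some $\lambda$ is a well. We choose $\delta_0$ so small that
\begin{equation}\label{path}
\|\psi_0+\lambda\Delta[\psi_0]-\Psi_\lambda\|_\sigma=\|(1-\lambda\Pi)(\psi_0-\Phi)\|_\sigma\le\delta_1\qquad\text{for }\psi_0\in\cK,\ \lambda\in[0,1].
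\end{equation}

\subsection{Lie brackets}
Fix $\psi_0\in\cK$. Let $\Omega$ be the open subset of the affine space $\psi_0+\cX$ where $\inf\psi/\Phi>0$. Let $\cO$ be the closure in $\Omega$ of the set of points which can be reached from $\psi_0$ by following finitely many trajectories of $\pm\one$ and $\pm W$. We denote by $\mathfrak L$ the set of smooth vector fields on $\Omega$ whose local flow preserves $\cO$ in both time directions. By continuity of flows, $\one,W\in\mathfrak L$.

We recall the flow invariance theorem of Brezis \cite{Bre}; see also \cite[Section 4.1]{AMR}. Let $L$ be a locally Lipschitz field on an open subset of a Banach space, and let $\cO$ be relatively closed. If $\operatorname{dist}(\psi+sL(\psi),\cO)=o(s)$ as $s\downarrow0$, locally uniformly for $\psi\in\cO$, then the forward flow of $L$ preserves $\cO$. For smooth fields we have, locally uniformly,
\[
e^{sL_2}e^{sL_1}\psi=\psi+s(L_1+L_2)(\psi)+O(s^2),\qquad e^{-sL_2}e^{-sL_1}e^{sL_2}e^{sL_1}\psi=\psi+s^2[L_1,L_2](\psi)+O(s^3),
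\]
where $[L_1,L_2]=(\mathrm dL_2)L_1-(\mathrm dL_1)L_2$. Consequently $\mathfrak L$ is a Lie algebra. A direct computation gives
\begin{equation}\label{brackets}
[\one,W_G]=W_{G'},\qquad[W_H,W_G](\psi)=\int_0^y\big(G'(\psi)W_H(\psi)-H'(\psi)W_G(\psi)\big)\,dy'.
\end{equation}
Since $c\ne0$ and $c>-1$, the derivatives of $z^{-c}$ span $\mathcal P$. Thus $W_G$ and $[W_H,W_G]$ belong to $\mathfrak L$ for all $G,H\in\mathcal P$.

\begin{lemma}\label{lem:dense}
If $\psi\in\Omega$ is a well, then $\{L(\psi):L\in\mathfrak L\}$ is dense in $\cX$.
\end{lemma}

\begin{proof}
Let $\cT$ be the set of derivatives $g'$ of the functions $g$ in the closure of this space. That closure contains the constants, and $\beta>0$. Hence $\cT$ is a vector space which is closed for the norm
\[
|q|_*=\sup_\R\big(\jy^{1-\beta}|q|+\jy^{2-\beta}|q'|\big),
\]
and it suffices to prove that $C_c^1(\R)\subset\cT$. Let $y_0$ be the minimum point of $\psi$ and $z_0=\psi(y_0)$. Let $\one_\pm$ be the indicator function of $\{\pm(y-y_0)>0\}$.

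\smallskip\noindent
\emph{Step 1.} Put $N(G)=\max_{j\le2}\sup_{z\ge z_0}z^{c+j}|G^{(j)}(z)|$. Since $1-c\sigma<\beta<\sigma$,
\[
|G(\psi)|_*\le CN(G),\qquad|G'(\psi)W_H(\psi)|_*\le CN(G)N(H).
\]
Every $G\in C_c^\infty(0,\infty)$ is a limit for $N$ of elements of $\mathcal P$. Indeed, we write $G(z)=z^{-c}\tilde G(1/z)$ and approximate $\tilde G$ by polynomials in $C^2([0,1/z_0])$. By \eqref{brackets}, for all $G,H\in C_c^\infty(0,\infty)$ the space $\cT$ therefore contains $G(\psi)$ and
\[
q_{G,H}=G'(\psi)\int_{y_0}^yH(\psi)\,dy'-H'(\psi)\int_{y_0}^yG(\psi)\,dy'.
\]
Here we have moved the base point from $0$ to $y_0$ by adding multiples of $G'(\psi)$ and $H'(\psi)$.

\smallskip\noindent
\emph{Step 2.} Let $G\in C_c^\infty(z_0,\infty)$. Choose $H\ge0$ with $H(z_0)>0$ and with support to the left of the support of $G$. Since $\psi$ is monotone on each side of $y_0$,
\[
q_{G,H}=G'(\psi)(m_+\one_++m_-\one_-)\qquad\text{with constants }m_-<0<m_+.
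\]
As $G'(\psi)\in\cT$, both functions $G'(\psi)\one_\pm$ belong to $\cT$.

\smallskip\noindent
\emph{Step 3.} For the same $G$, let $G_R(z)=R^{-1}G_1(z/R)$, where $G_1\in C_c^\infty(1,2)$ and $\int G_1=\int G$. For large $R$, the function $G-G_R$ is the derivative of an element of $C_c^\infty(z_0,\infty)$. By Step 2, $(G-G_R)(\psi)\one_\pm\in\cT$. On the support of $G_R(\psi)$ the weight $\jy$ is comparable to $R^{1/\sigma}$, so
\[
|G_R(\psi)\one_\pm|_*\le CR^{(1-\beta-\sigma)/\sigma}\longrightarrow0,
\]
because $\sigma>\beta>\frac12$. Hence $G(\psi)\one_\pm\in\cT$. On each side of $y_0$, the function $\psi$ is a $C^1$ diffeomorphism onto $(z_0,\infty)$. By approximation in $C^1$ we conclude that $C_c^1(\R\setminus\{y_0\})\subset\cT$.

\smallskip\noindent
\emph{Step 4.} By cutting off near $y_0$, we deduce that $\cT$ contains every $q\in C_c^1(\R)$ with $q(y_0)=q'(y_0)=0$. The pair $(q(y_0),q'(y_0))$ equals $(G(z_0),0)$ for $q=G(\psi)$, and it equals $(0,(G'H-H'G)(z_0))$ for $q=q_{G,H}$. These pairs span $\R^2$. Thus $C_c^1(\R)\subset\cT$.
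\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
\emph{Step 1: a single profile.} Let $Q$ be a closed ball of $\psi_0+\cX$ which consists of wells. We claim that if $\cO$ meets the interior of $Q$, then $\cO$ contains its centre $\bar\psi$.

The set $\cO\cap Q$ is complete. Ekeland's principle \cite{Eke}, applied to $E(\psi)=\|\psi-\bar\psi\|_\beta$ and started from a point of $\cO$ in the interior of $Q$, gives $\psi_*\in\cO$ in the interior of $Q$ such that
\[
E(\psi)\ge E(\psi_*)-\tfrac12\|\psi-\psi_*\|_\beta\qquad\text{for all }\psi\in\cO\cap Q.
\]
Suppose that $E_*=E(\psi_*)>0$. By Lemma \ref{lem:dense} there is $L\in\mathfrak L$ with $\|L(\psi_*)-(\bar\psi-\psi_*)\|_\beta\le E_*/4$. For small $s>0$, the point $\psi=e^{sL}\psi_*$ lies in $\cO\cap Q$ and satisfies
\[
E(\psi)\le E_*-\tfrac34sE_*+o(s),\qquad\|\psi-\psi_*\|_\beta\le\tfrac54sE_*+o(s).
\]
This is a contradiction, since $\frac34>\frac58$. The claim follows.

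By \eqref{path} and $\|\cdot\|_\sigma\le\|\cdot\|_\beta$, the balls of radius $\delta_1$ centred at $\psi_0+\lambda\Delta[\psi_0]$, $0\le\lambda\le1$, consist of wells. Finitely many applications of the claim give $\psi_0+\Delta[\psi_0]\in\cO$. So a finite concatenation of trajectories of $\pm\one$ and $\pm W$ achieves \eqref{target}. After a change of time, it is a solution of \eqref{red} with controls $a,U\in C_c^\infty(0,1)$ having disjoint supports.

\smallskip\noindent
\emph{Step 2: uniformity.} We give $\cK$ the topology of $C^1_{\rm loc}(\R)$, for which it is compact. For $g=\psi-\psi_0$, equation \eqref{red} is the ordinary differential equation
\[
g_s=a+UW(\psi_0+g),\qquad g(0)=0,
\]
in $\cX$, with parameter $\psi_0\in\cK$. We have $\psi_0\ge\Phi/2$ and $|g|\le\|g\|_\beta\jy^\beta$ with $\beta<\sigma$. Hence each pair $(\psi_0,g)\in\cK\times\cX$ with $\psi_0+g>0$ has a neighbourhood on which $\psi_0+g$ stays in a fixed set $\cB(B)$.

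On such a neighbourhood, $W(\psi_0+g)\in\cX$ is Lipschitz in $g$ by \eqref{Lip}. It is also jointly continuous. Indeed, $W$ is continuous from the positive functions in $C^1([-R,R])$ to $C^2([-R,R])$, and by \eqref{Lip} the region $|y|\ge R$ contributes at most $C_BR^{1-c\sigma-\beta}$ to the norm of $\cX$.

By continuous dependence on parameters, the control found in Step 1 achieves \eqref{target} for all initial profiles in a neighbourhood of $\psi_0$ in $\cK$, with trajectories in a common set $\cB(B)$. A finite subcover of $\cK$ provides $\mathcal C$ and $B$.
\end{proof}

\section{Pointwise estimates for the collapsing profile}\label{sec:profile}
\noindent
Fix $T>0$ and a large integer $n_0$, to be chosen below. For $n\ge n_0$ set
\[
r_n=2^{-n},\qquad\tau_n=n^{-2},\qquad t_n=T-\sum_{j\ge n}\tau_j.
\]
Fix a smooth nonincreasing function $\omega$ on $[0,1]$, equal to $1$ near $0$ and to $\frac12$ near $1$. Let $r(t)=r_{n_0}$ for $t\le t_{n_0}$, and $r(t_n+\tau_ns)=r_n\omega(s)$ for $0\le s\le1$. The local length scale is
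\[
D(y,t)=\big(r(t)^2+y^2\big)^{1/2}.
\]
It is smooth and nonincreasing in $t$ on $\R\times(-\infty,T)$.

\subsection{The delayed equation}
By \eqref{sigma} and $\sigma<\alpha$, we may fix $\nu>0$ such that
\begin{equation}\label{nu}
\frac\sigma\alpha+2\nu<1,\qquad\sigma\Big(1+\frac1\alpha+c_+\Big)+3\nu\le2.
\end{equation}
A \emph{kernel} is a Schwartz function $\zeta$ on $\R$ supported in $[1,\infty)$. We define
\[
\cS_\zeta g(y,t)=\int_1^\infty\zeta(s)\,g\big(y,t-sD(y,t)^\nu\big)\,ds.
\]
Integration by parts in $s$ gives, for $\partial\in\{\partial_y,\partial_t\}$,
\begin{equation}\label{comm}
\partial\cS_\zeta g=\cS_\zeta\partial g-\nu(\partial\log D)\,\cS_{(s\zeta)'}g,\qquad\cS_\zeta\partial_tg=D^{-\nu}\cS_{\zeta'}g.
\end{equation}
We fix a kernel $\zeta_0$ with $\int\zeta_0=1$ and $\int s^j\zeta_0=0$ for all $j\ge1$, and write $\cS=\cS_{\zeta_0}$. A continuous, rapidly decreasing function on $[1,\infty)$ with these moments is given in \cite[Chapter VI, Section 3.2]{Ste}. Its multiplicative convolution with an element of $C_c^\infty(1,2)$ of integral one is such a kernel.

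Recall that $v$, $p$ and $b$ are positive multiples of $\phi^{-1/\alpha}$, $\phi^{\gamma/\alpha}$ and $\phi^{-c}$. We write $b=b_0\phi^{-c}$. Given $\phi>0$, put
\begin{equation}\label{J}
\xi=\int_0^yv\,dy',\qquad\bar\xi=\int_0^y\cS v\,dy',\qquad J[\phi]=\int_0^y\big(\bar\xi_{tt}+b\,\bar\xi_t\big)\,dy'.
\end{equation}
Let $\vartheta(t)\in[0,1]$ be smooth, equal to $0$ for $t\le t_{n_0}$ and to $1$ for $t\ge t_{n_0+1}$. We shall solve
\begin{equation}\label{delay}
\phi_t=a(t)+U(t)W(\phi)-\vartheta(t)\chi(y)\big(p(\phi)+J[\phi]\big),\qquad\phi=\Phi_{r_{n_0}}\ \text{ for }t\le t_{n_0}.
\end{equation}
The controls vanish for $t\le t_{n_0}$, and afterwards they have the form
\begin{equation}\label{controls}
a(t_n+\tau_ns)=\frac{r_n^\sigma}{\tau_n}a_n(s),\qquad U(t_n+\tau_ns)=\frac{r_n^{\sigma(1+c)-1}}{\tau_n}U_n(s),\qquad(a_n,U_n)\in\mathcal C,\quad0\le s\le1.
\end{equation}

Let $T'\le T$, and let $g$ be smooth on $[-1,1]\times(-\infty,T')$, where $D\le2$. We write $g\in S^\lambda_{m,l}$ if for every $\delta>0$
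\[
|\partial_t^i\partial_y^jg|\le C_\delta D^{\lambda-j-\delta}\qquad\text{for }0\le i\le m,\ 0\le j\le l.
\]
We write $g\in S^\lambda$ if this holds for all $m,l$.

\begin{lemma}\label{lem:J}
If $\phi\in S^\sigma_{m,l}$ and $\phi\ge C^{-1}D^\sigma$, then
\[
\phi^\lambda\in S^{\lambda\sigma}_{m,l}\quad(\lambda\in\R),\qquad W(\phi)\in S^{1-c\sigma}_{m,l+1},\qquad J[\phi]\in S^{\sigma+\nu}_{m,l+1}.
\]
The constants in these bounds depend on those in the hypotheses, but not otherwise on $n_0$ or $T'$.
\end{lemma}

\begin{proof}
By the Leibniz rule, exponents add under products. By the chain rule, they are multiplied by $\lambda$ when we take the $\lambda$-th power of a function with a matching lower bound. This is the first assertion. If $\lambda>-1$, integration from $0$ to $y$ maps $S^\lambda_{m,l}$ into $S^{\lambda+1}_{m,l+1}$. This gives the second.

On $[t_n,t_{n+1}]$ we have $|\partial_t^i(r^2)|\le C_in^{2i}r_n^2\le C_{i,\delta}r^{2-\delta}$. Hence $D^2\in S^2$, uniformly in $n_0$. It follows that $D^\lambda\in S^\lambda$, $\partial_y\log D\in S^{-1}$ and $\partial_t\log D\in S^0$.

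Let $g\in S^\lambda_{m,l}$ with $\lambda\le0$. Since $D$ is nonincreasing in time, for $i\le m$ and $j\le l$
\begin{equation}\label{past}
\sup_{t'\le t}|\partial_t^i\partial_y^jg(y,t')|\le C_\delta D(y,t)^{\lambda-j-\delta}.
\end{equation}
Iterating the first identity in \eqref{comm}, we obtain $\cS_\zeta g\in S^\lambda_{m,l}$ for every kernel $\zeta$. The two identities together give
\[
\partial_t\cS_\zeta g=D^{-\nu}\cS_{\zeta'}g-\nu(\partial_t\log D)\cS_{(s\zeta)'}g.
\]
Therefore $\partial_t\cS g$ and $\partial_t^2\cS g$ belong to $S^{\lambda-2\nu}_{m,l}$, with no loss of derivatives.

We apply this to $g=v\in S^{-\sigma/\alpha}_{m,l}$. By the first inequality in \eqref{nu}, $\bar\xi_t$ and $\bar\xi_{tt}$ belong to $S^{1-\sigma/\alpha-2\nu}_{m,l}$. Since $b\in S^{-c_+\sigma}_{m,l}$, the second inequality in \eqref{nu} gives $\bar\xi_{tt}+b\bar\xi_t\in S^{\sigma+\nu-1}_{m,l}$. One more integration concludes the proof.
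\end{proof}

\begin{proposition}\label{prop:profile}
There is $\eta>0$ such that, with $\mathcal C$ given by Proposition \ref{prop:control} and for every sufficiently large $n_0$, the controls \eqref{controls} can be chosen so that \eqref{delay} has a smooth solution on $\R\times(-\infty,T)$ with
\begin{equation}\label{C2}
\phi\ge C^{-1}D^\sigma,\qquad|\partial_y^j\phi|\le CD^{\sigma-j}\quad\text{for }j=0,1,2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta>0$, to be fixed at the end, and let $\mathcal C,B$ be as in Proposition \ref{prop:control}. Put
\[
\phi_n(y,s)=r_n^{-\sigma}\phi(r_ny,t_n+\tau_ns),\qquad0\le s\le1.
\]
We prove by induction that $\phi_n(0)\in\cK$ and that $\phi_n$ takes values in $\cB(2B)$. This implies \eqref{C2} with a constant depending only on $B$ and $\sigma$. At the first step, $\phi_{n_0}(0)=\Phi$.

\smallskip\noindent
\emph{Step 1: one time interval.} Suppose that the earlier steps have been completed and that $\phi_n(0)\in\cK$. Let $(a_n,U_n)$ and $\psi$ be given by Proposition \ref{prop:control} with $\psi_0=\phi_n(0)$.

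For $t\le t_{n+1}$, the function $\bar\xi$ at time $t$ depends only on the values of $\phi$ up to time $t-r_{n+1}^\nu$. On successive intervals of length $r_{n+1}^\nu$ it is therefore a known smooth function. On each of them, \eqref{delay} is an ordinary differential equation in the space of $C^2$ functions with norm $\|\cdot\|_\sigma$. Its right-hand side is bounded and Lipschitz on every set $\cB(B')$, so the solution continues as long as $\phi_n\in\cB(2B)$. The solution is smooth, because the equation can also be solved in every $C^l([-R,R])$, and the highest derivative satisfies a linear equation.

As long as $\phi_n\in\cB(2B)$, the bounds \eqref{C2} hold up to the current time. We apply Lemma \ref{lem:J} with $(m,l)=(0,1)$ and $\delta=\nu$, and use $\gamma\ge\alpha$ for the pressure. This gives
\[
\big|\partial_y^j\big(\chi\,(p(\phi)+J[\phi])\big)\big|\le CD^{\sigma-j},\qquad j=0,1,2,
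\]
with $C$ independent of $n$ and $n_0$. After rescaling, \eqref{delay} thus reads
\[
\partial_s\phi_n=a_n+U_nW(\phi_n)+\tau_nR_n,\qquad\|R_n\|_\sigma\le C.
\]
By \eqref{Lip} and Gronwall's lemma, $\|\phi_n(s)-\psi(s)\|_\sigma\le C_1\tau_n$. The constant $C_1$ depends on $B$ and $\mathcal C$, but not on $n$ or $n_0$. If $C_1\tau_{n_0}<\frac1{2B}$, then $\phi_n$ stays in the interior of $\cB(2B)$ and exists on $[0,1]$. Moreover,
\begin{equation}\label{step}
\phi_n(1)=\phi_n(0)+\Delta[\phi_n(0)]+e_n+\tilde e_n,\qquad\|e_n\|_\beta\le\eta,\quad\|\tilde e_n\|_\sigma\le C_1\tau_n.
\end{equation}

\smallskip\noindent
\emph{Step 2: summation of the errors.} Let $Zg(y)=2^\sigma g(y/2)$. Then $\phi_{n+1}(0)=Z\phi_n(1)$ and $Z\Phi_{1/2}=\Phi$. By \eqref{step}, the errors $E_n=\phi_n(0)-\Phi$ satisfy
\[
E_{n+1}=Z(1-\Pi)E_n+Z(e_n+\tilde e_n),\qquad E_{n_0}=0.
\]
Functions in the range of $1-\Pi$ satisfy $g(0)=g'(0)=0$. This property is preserved by $Z$ and implies $\Pi g=0$. Hence
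\begin{equation}\label{sum}
E_{n+1}=Z(e_n+\tilde e_n)+\sum_{i=1}^{n-n_0}Z^i(1-\Pi)Z(e_{n-i}+\tilde e_{n-i}).
\end{equation}
Let $\lambda\in\{\beta,\sigma\}$. Both $Z$ and $\Pi$ are bounded for $\|\cdot\|_\lambda$. If $g(0)=g'(0)=0$, then $|g^{(j)}(y)|\le C\|g\|_\lambda|y|^{2-j}\jy^{\lambda-2}$ for $j\le2$. Since $\langle2^{-i}y\rangle\ge\max\{1,2^{-i}\jy\}$, it follows that
\[
\jy^{j-\sigma}|(Z^ig)^{(j)}(y)|\le C\|g\|_\lambda\min\big\{(2^{-i}\jy)^{2-\sigma},(2^{-i}\jy)^{\lambda-\sigma}\big\}.
\]
For $\lambda=\sigma$ the minimum is at most one. For $\lambda=\beta$ its sum over $i$ is bounded uniformly in $y$, because $\beta<\sigma<2$. Therefore \eqref{sum} gives
\[
\|E_{n+1}\|_\sigma\le C_0\Big(\eta+C_1\sum_{j\ge n_0}\tau_j\Big),
\]
where $C_0$ depends only on $\sigma$, $\beta$ and $\chi$. We first choose $\eta=\delta_0/(2C_0)$, which determines $\mathcal C$, $B$ and $C_1$. We then take $n_0$ so large that $C_1\tau_{n_0}<\frac1{2B}$ and $C_0C_1\sum_{j\ge n_0}\tau_j\le\delta_0/2$. Then $\phi_{n+1}(0)\in\cK$, and the induction is complete.
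\end{proof}

\subsection{Higher derivatives}
We now take $T'=T$. We call a function \emph{flat} if it belongs to $S^N$ for every $N$.

\begin{proposition}\label{prop:flat}
The solution of Proposition \ref{prop:profile} belongs to $S^\sigma$, and $(\partial_t+b)\partial_t(\xi-\bar\xi)$ is flat.
\end{proposition}

\begin{proof}
The set $\mathcal C$ is finite, $\tau_n^{-1}=n^2$, and both exponents of $r_n$ in \eqref{controls} are positive. Hence $a\in S^\sigma$ and $U\in S^{\sigma(1+c)-1}$. By Lemma \ref{lem:J} and \eqref{delay},
\begin{equation}\label{gain}
\phi\in S^\sigma_{m,l}\quad\Longrightarrow\quad\phi_t+\vartheta\chi\,p(\phi)\in S^\sigma_{m,l+1}.
\end{equation}
By \eqref{C2}, $\phi\in S^\sigma_{0,2}$. Suppose that $\phi\in S^\sigma_{0,l}$ with $l\ge2$. We differentiate \eqref{gain} $l+1$ times in $y$ and use $\gamma\ge\alpha$ to get
\[
\big|(\partial_t+\vartheta\chi A)\,\partial_y^{l+1}\phi\big|\le C_\delta D^{\sigma-l-1-\delta}.
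\]
Here $\vartheta\chi A\ge0$, and the right-hand side is nondecreasing in time. Integration from $t_{n_0}$ gives $\phi\in S^\sigma_{0,l+1}$. Thus $\phi\in S^\sigma_{0,l}$ for all $l$. Next, if $\phi\in S^\sigma_{m,l}$, then $p(\phi)\in S^\sigma_{m,l}$, and \eqref{gain} gives $\phi_t\in S^\sigma_{m,l}$. By induction on $m$, we conclude that $\phi\in S^\sigma$. In particular $v\in S^{-\sigma/\alpha}$.

Let $\zeta$ be a kernel whose moments of positive order vanish, and let $g=\partial_t^i\partial_y^jv$. Taylor's formula and \eqref{past} give, for every $N$,
\begin{equation}\label{Taylor}
\Big|\cS_\zeta g-g\int\zeta\Big|\le C_ND^{N\nu}\sup_{t'\le t}|\partial_t^Ng(y,t')|\le C_{N,i,j}D^{N\nu-\sigma/\alpha-j-1}.
\end{equation}
For such a kernel, all moments of $(s\zeta)'$ vanish, including its integral. By the first identity in \eqref{comm}, each derivative of $v-\cS v$ is then a finite sum of expressions of the form estimated in \eqref{Taylor}, with coefficients bounded by powers of $D^{-1}$. So $v-\cS v$ is flat. Flatness is preserved by integration from $0$ to $y$, by differentiation, and by multiplication by $b\in S^{-c\sigma}$. This proves the proposition.
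\end{proof}

\section{Global well-posedness and vacuum formation}\label{sec:main}

\subsection{Global well-posedness}

\begin{theorem}\label{thm:global}
Let $\alpha,\theta\ge0$, $\gamma\ge\max\{1,\alpha\}$ and $\varepsilon>0$. Assume \eqref{NV}, that is, one of the conditions
\begin{itemize}
\item[(i)] $3\alpha+\theta\le2$;
\item[(ii)] $\theta=1$;
\item[(iii)] $\theta\ge\min\{\alpha,\frac{\alpha+1}2\}$.
\end{itemize}
Then, for every integer $k\ge3$ and all data and forces as in \eqref{data}, system \eqref{NS} has a unique global strong solution. For every $T>0$ it satisfies
\[
\rho,u\in C([0,T];H^k(\T)),\qquad u\in L^2(0,T;H^{k+1}(\T)),\qquad C_T^{-1}\le\rho\le C_T\ \text{ on }\T\times[0,T].
\]
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 4.1(i),(ii)]{Pes}, the new exponents are $\frac12<\alpha\le\theta<1$ and $\frac{\alpha+1}2\le\theta<\alpha$, except for the part of the latter range where $\gamma>\alpha$ and $\theta\ge\frac{\gamma+1}2$.
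\end{remark}

\begin{proof}
By Proposition \ref{prop:known}, it suffices to bound $1/\rho$ on $\T\times[0,T)$ for every finite $T\le T^*$. The same proposition covers $\alpha\le\frac12$ and case (i). Let $\alpha>\frac12$ and assume (ii) or (iii). If $\theta<1$, then (iii) forces $\alpha\le\theta$, and Proposition \ref{prop:A} applies. If $\theta\ge1$, then either $\theta=1$ or $\theta\ge\frac{\alpha+1}2$, and Proposition \ref{prop:B} applies.
\end{proof}

\subsection{Vacuum formation}

\begin{theorem}\label{thm:vacuum}
Let $\alpha,\theta\ge0$, $\gamma\ge\max\{1,\alpha\}$ and $\varepsilon>0$, and suppose that \eqref{NV} fails. Let $T>0$, and let $\rho_0,u_0\in C^\infty(\T)$ with $\rho_0>0$ and $\int_\T\rho_0\,dx=1$. Then there is a force $f\in C^\infty(\T\times[0,\infty))$, vanishing for large times, for which the strong solution of \eqref{NS} has maximal existence time $T$. Moreover:
\begin{itemize}
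\item[1)] The solution is smooth on $\T\times[0,T)$, and $u$ is bounded there.
\item[2)] As $t\uparrow T$, the density converges uniformly to a function which vanishes at exactly one point.
\item[3)] There are constants $C,c_*>0$ such that, for $0\le t<T$,
\[
C^{-1}e^{-c_*/(T-t)}\le\min_\T\rho(\cdot,t)\le Ce^{-c_*/(T-t)}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
We point out two consequences and the limits of the result.
\begin{itemize}
\item[(1)] For $0\le\theta<\frac12$, the threshold $\alpha\le\frac{2-\theta}3$ of \cite{Pes} cannot be improved. For $\alpha>1$, the linear damping $\theta=1$ is an isolated admissible value of $\theta$.
\item[(2)] Friction is the cause of the singularity. Without friction, the viscous shallow water equations have global positive solutions for every force in \eqref{data}, see \cite{CDNP}. With any laminar friction coefficient $\varepsilon>0$, a smooth force can produce a dry point in a flat layer initially at rest.
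\item[(3)] The force is essential in our construction, and we do not know whether vacuum can form when $f=0$. The range $\gamma<\alpha$ is not treated here.
\end{itemize}
\end{remark}

\begin{proof}
Let $\phi$ be given by Proposition \ref{prop:profile}, with $n_0$ so large that $t_{n_0}>T/2$, and let $v=v(\phi)$. Let $X_0(t)$ be a primitive of $-U(t)/b_0$. By \eqref{controls}, all derivatives of $X_0$ are bounded on $[0,T)$.

\smallskip\noindent
\emph{Step 1: a periodic flow.} By \eqref{C2}, $v\le C|y|^{-\sigma/\alpha}$, and $\sigma<\alpha$. So there is $y_*\in(0,\frac14)$ such that $\chi_*(y)=\chi(y/y_*)$ satisfies $\int\chi_*v\,dy\le\frac12$ for all $t<T$. On $[-\frac12,\frac12]$ define
\[
v_*=\chi_*v+(1-\chi_*)\ell(t),\qquad\ell(t)=\frac{1-\int\chi_*v\,dy}{1-\int\chi_*\,dy}\ge\frac12,
\]
and extend $v_*$ periodically. It is smooth, bounded away from zero, and has mean one. Hence
\[
X(y,t)=X_0(t)+\int_0^yv_*(y',t)\,dy'
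\]
satisfies $X_y>0$ and $X(y+1,t)=X(y,t)+1$.

Fix $0<\delta<1-\sigma/\alpha$. By Proposition \ref{prop:flat}, $|\partial_t^iv|\le C_i|y|^{-\sigma/\alpha-\delta}$ for every $i$, and the right-hand side is integrable. Thus all time derivatives of $\ell$ and of $X$ are bounded. In particular, the velocity $X_t$ is bounded.

\smallskip\noindent
\emph{Step 2: the initial datum.} Let $x_0(y)$ be the inverse of $x\mapsto\int_0^x\rho_0$, and put
\[
X^{\rm in}(y,t)=x_0(y)+t\,u_0(x_0(y)).
\]
There is $t_*\in(0,T/2)$ such that $X^{\rm in}_y>0$ for $0\le t\le t_*$. We replace $X$ by $\chi(t/t_*)X^{\rm in}+(1-\chi(t/t_*))X$. This preserves the two properties $X_y>0$ and $X(y+1,t)=X(y,t)+1$, and leaves $X$ unchanged for $t\ge T/2$. Through \eqref{X} and \eqref{Lag} we obtain a smooth force $f$ and a smooth solution of \eqref{NS} on $\T\times[0,T)$, with initial datum $(\rho_0,u_0)$.

\smallskip\noindent
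\emph{Step 3: regularity of the force.} Let $t_{n_0+1}\le t<T$. For $y_*/2\le|y|\le\frac12$, all derivatives of $X$ are bounded and $X_y$ is bounded below. So all derivatives of $f$ are bounded in the corresponding region.

For $|y|\le y_*/2$ we have $X=X_0+\xi$ and $\vartheta\chi=1$. Differentiating \eqref{delay} in $y$ gives
\[
\phi_{yt}+p_y=U\phi^{-c}-\bar\xi_{tt}-b\bar\xi_t=-bX_0'-\bar\xi_{tt}-b\bar\xi_t.
\]
Substituting in \eqref{Lag}, we find
\[
f(X(y,t),t)=X_0''(t)+(\partial_t+b)\partial_t(\xi-\bar\xi).
\]
The first term is independent of $x$ and has bounded derivatives. The second is flat by Proposition \ref{prop:flat}. In mass coordinates, the Eulerian derivatives in space and time are
\[
v^{-1}\partial_y\qquad\text{and}\qquad\partial_t-X_tv^{-1}\partial_y.
\]
Since $v^{-1}\in S^{\sigma/\alpha}$ and $X_t=X_0'+\xi_t\in S^0$, these operators preserve flatness.

We have shown that all Eulerian derivatives of $f$ are bounded on $\T\times[0,T)$. Hence $f$ extends smoothly to $\T\times[0,T]$. By Borel's lemma, it extends to a smooth function on $\T\times[0,\infty)$ which vanishes for large times.

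\smallskip\noindent
\emph{Step 4: the density.} By \eqref{C2}, for $t\ge T/2$ the density $1/v_*$ is comparable to $D^{\sigma/\alpha}$ on $[-\frac12,\frac12]$. Its minimum is therefore comparable to $r(t)^{\sigma/\alpha}$. On $[t_n,t_{n+1}]$ we have $n-1\le(T-t)^{-1}\le n+1$. This gives 3), with $c_*=\frac\sigma\alpha\log2$.

Since $\phi_t\in S^\sigma$ and $\ell'$ are bounded, $1/v_*$ converges uniformly as $t\uparrow T$. The limit is continuous and comparable to $|y|^{\sigma/\alpha}$ on $[-\frac12,\frac12]$. The maps $X(\cdot,t)$ converge uniformly and have uniformly Lipschitz inverses. So their limit is a homeomorphism, and the inverses converge uniformly as well. This gives 2).

By uniqueness, $(\rho,u)$ coincides on $[0,T)$ with the maximal strong solution of Proposition \ref{prop:known}. By 3), it cannot be continued with positive density up to time $T$. Hence $T^*=T$.
\end{proof}

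\end{document}
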